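\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\def\qed{\hfill\rule{5pt}{5pt}\medskip}
\newcommand{\ep}{\varepsilon}
\newcommand{\z}{{\sf z}}
\newcommand{\cc}{{\sf c}}
\newcommand{\C}{{\sf C}}
\newcommand{\zb}{\bar z}
\newcommand{\db}{\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\LARGE\bf Zig-zag Feynman diagrams at order $\ep$,\\[0.2cm]
logarithmic insertions and conformal partial waves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}
\begin{center}{\bf Abstract}\end{center}
The Broadhurst--Kreimer formula gives the $M$-loop zig-zag propagator diagram
in exactly four dimensions. We compute the next term of its expansion in
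$D=4-2\ep$ for every $M$. For $\ep\neq0$ the diagram with unit indices is not
conformal, and conformal triangles no longer diagonalize its graph building
operator. We reduce the correction to matrix elements of the logarithm of a
cross-ratio between conformal partial waves and show that these are rational
functions of the spectral parameters. The answer is an explicit depth-two Euler
sum of weight $2M$ minus a bilinear form in odd zeta values. For odd $M$ it
contains only $\zeta(2M)$ and products of two odd zeta values. We also obtain
the derivative of the diagram with respect to each of its $2M+1$ indices.

\tableofcontents

\section{Introduction}

Few infinite families of massless Feynman integrals are known in closed form.
In $\phi^4$ theory the standard example is the zig-zag series. Its values in
$D=4$ were conjectured by Broadhurst and Kreimer \cite{BK} and proved by Brown
and Schnetz \cite{BS}. Derkachov, Isaev and Shumilov \cite{DIS1,DIS2} gave a
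second proof by diagonalizing the graph building operator. They also obtained a
spectral representation in any dimension $D$ for the conformal version of the
diagram, whose lines carry the indices $\beta$ and $D/2-\beta$.

Dimensional regularization requires a different integral: the diagram in
$D=4-2\ep$ with ordinary propagators $1/k^2$. Its $O(\ep)$ term is needed
whenever the diagram is multiplied by a pole. The coefficients of the expansion
are known to be multiple zeta values \cite{Brown,Panzer}, but their values have
been found one loop order at a time. See \cite{BC,LSS,VKKL} for four loops,
\cite{GGPP} for five loops, and \cite{Panzer,KMS} for algorithms that apply to
a given graph. To our knowledge, no formula valid for all loop numbers was
available beyond the leading term.

In this paper we derive such a formula. Let $I_M$ be the $M$-loop zig-zag
propagator integral, $M\ge2$, and put $n=M+3$. We use the notation
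\begin{equation}
\z_k(s)=\sum_{m\ge1}\frac{(-1)^{k(m-1)}}{m^s},\qquad
\cc_p(j)=\frac jp\binom{2p}{p+j},\qquad \C_M=\cc_M(1),\qquad
H_m=\sum_{l=1}^m\frac1l .
\end{equation}
Thus $\z_k(s)$ equals $\zeta(s)$ for even $k$ and $(1-2^{1-s})\zeta(s)$ for odd
$k$. The numbers $\cc_p(j)=-\cc_p(-j)$ form the Catalan triangle
\cite{Shapiro}, and $\C_M$ is the Catalan number. The symbol $\sum_{p,q}$
always means the sum over $p,q\ge2$ with $p+q=M+1$. Our result is
\begin{equation}\label{main}
I_M={\rm e}^{-M\gamma\ep}(1+2\ep)\Bigl[Z_M+\ep\,(E_M-B_M)+O(\ep^2)\Bigr],
\end{equation}
where $\gamma$ is Euler's constant, $Z_M=4\C_M\,\z_n(2M-1)$ is the
Broadhurst--Kreimer value, and
\begin{align}
E_M&=8M\C_M\,\z_n(2M)+4\sum_{m\ge1}\frac{(-1)^{n(m-1)}}{m^{2M-1}}
\Bigl[\,\sum_{j=1}^{M+1}d_j\sum_{l>m}\frac{m^j}{l^{j+1}}-4\C_MH_m\Bigr],
\label{EM}\\
d_j&=2^j\Bigl[4\binom{2M-j}{M}-\binom{2M+2-j}{M+1}\Bigr],\nonumber\\
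B_M&=16\sum_{p,q}\sum_{j\ge1}j\,\cc_p(j)\,\cc_q(j)\,
\z_{p+j}(2p-1)\,\z_{q+j}(2q-1)\nonumber\\
&+4\sum_{p,q}(2^{2q-1}-1)\bigl[(p-q-2)\cc_p(q)-(p-q+2)\cc_p(q-2)\bigr]
\z_n(2p-1)\,\zeta(2q-1).\label{BM}
\end{align}

The derivation has three steps.
\begin{itemize}
\item To first order, $I_M$ differs from the conformal diagram by
four-dimensional integrals with one logarithm inserted. The cyclic symmetry of
the completed graph expresses all of them through one sequence of numbers
$\ell_k$.
\item The second difference of $\ell_k$ is a matrix element of a logarithm
between two powers of the graph building operator. The logarithm is not
diagonal in the basis of partial waves, but its matrix elements are boundary
values of a Wronskian.
\item The resulting double sum-integral reduces to products of zeta values by
the two product formulas for double sums.
\end{itemize}

We take two results from the literature: the spectral representation of the
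conformal diagram \cite{DIS2}, understood in dimensional regularization, and
the completeness of conformal partial waves \cite{DMPPT,DIS2}. The passage to
the complex plane is the standard one for graphical functions
\cite{Schnetz,Drummond}. Our eigenfunctions are the partial waves of
\cite{DO,GKK}, and the pair of commuting hypergeometric operators behind them
was studied in \cite{MN}. The generating functions for double sums follow
\cite{GKZ}. A similar reduction to products of odd zeta values occurs for
two-loop modular graph functions \cite{DD}.

Section \ref{s2} introduces the numbers $\ell_k$, and Section \ref{s3} expands
the conformal diagram. In Section \ref{s4} we construct the eigenfunctions and
compute the matrix element of the logarithm. Section \ref{s5} gives $\ell_k$ in
closed form. In Section \ref{s6} we prove (\ref{main}), extended to arbitrary
small shifts of the indices, and compare it with known cases. Appendix \ref{sA}
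simplifies $E_M$ for odd $M$.

\section{Zig-zag diagrams and logarithmic insertions}\label{s2}

The diagram has vertices $1,\dots,M+2$. It has $M+1$ \emph{short} lines
$\{i,i+1\}$ and $M$ \emph{long} lines $\{i,i+2\}$, see Fig.~\ref{fig}. A
momentum of unit length enters at the first vertex and leaves at the last. The
line $\{i,j\}$ carries the propagator $(k^2)^{-1-\eta_{ij}}$, and each loop has
the measure $d^Dk/\pi^{D/2}$. We call this integral $I_M(\eta)$, so that
$I_M=I_M(0)$. It converges absolutely for small $\ep$ and $\eta$ and is
analytic there.

\begin{figure}[h]
\centering\unitlength=9mm
\begin{picture}(5,2.1)
\put(0,0.5){\line(1,0){4}}\put(1,1.5){\line(1,0){4}}
\multiput(0,0.5)(2,0){3}{\line(1,1){1}}
\multiput(1,1.5)(2,0){2}{\line(1,-1){1}}
\multiput(2,0.5)(2,0){2}{\circle*{0.15}}
\multiput(1,1.5)(2,0){2}{\circle*{0.15}}
\put(-0.1,0){$1$}\put(1.9,0){$3$}\put(3.9,0){$5$}
\put(0.9,1.7){$2$}\put(2.9,1.7){$4$}\put(4.9,1.7){$6$}
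\end{picture}
\caption{\small\it The diagram for $M=4$. The long lines are
horizontal.\label{fig}}
\end{figure}

In coordinate space we integrate over $x_2,\dots,x_{M+1}$ with the measure
$d^Dx/\pi^{D/2}$ and set $(x_1-x_{M+2})^2=1$. Let $Z(D,\beta)$ denote this
integral with index $\beta$ on the short lines and $D/2-\beta$ on the long
lines.

Add a vertex $x_0=\infty$ and read the labels modulo $n$. Then $Z_M=Z(4,1)$ is
the conformal integral of the ring
$$
\prod_{i\in\mathbb Z_n}\frac1{x_{i,i+1}^2\,x_{i,i+2}^2},\qquad x_{ij}=x_i-x_j ,
$$
with three points fixed at $0,e,\infty$, where $e$ is a unit vector. The choice
of the three points does not matter \cite{Census}. For a conformally invariant
function $g$, let ${\cal Z}[g]$ be the same integral with $g$ inserted. We
define
\begin{equation}
\ell_k=\frac1n\,{\cal Z}\Bigl[\log\prod_{i\in\mathbb Z_n}
\frac{x_{i,i+k}^2}{x_{i,i+1}^2}\Bigr],\qquad 1\le k\le n-1 .
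\end{equation}
Clearly $\ell_1=0$ and $\ell_k=\ell_{n-k}$. The exponents of a conformally
invariant monomial add up to zero, so averaging over cyclic shifts gives
\begin{equation}\label{avg}
{\cal Z}\Bigl[\log\prod_{i<j}(x_{ij}^2)^{\kappa_{ij}}\Bigr]
=\sum_{i<j}\kappa_{ij}\,\ell_{j-i}
\end{equation}
for every such monomial.

\begin{proposition}\label{p1}
Put $\lambda_{ij}=\ell_i+\ell_j+\ell_2-\ell_{j-i}$. Up to terms of second order
in $(\ep,\eta)$,
\begin{equation}\label{red}
I_M(\eta)=Z(4-2\ep,1)-\ep\sum_{i=1}^{M+1}\lambda_{i,i+1}
-\sum_{\rm lines}\eta_{ij}\lambda_{ij}.
\end{equation}
\end{proposition}
{\bf Proof.} The Fourier transformation replaces an index $\alpha$ by
$D/2-\alpha$ and produces the factor $A(\alpha)=\Gamma(D/2-\alpha)/\Gamma(\alpha)$.
Hence $I_M(\eta)$ equals the coordinate integral with indices
$1-\ep-\eta_{ij}$, multiplied by
$$
\prod_{\rm lines}A(1+\eta_{ij})\Big/A\Bigl(1+M\ep+\sum\eta_{ij}\Bigr).
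$$
Since $A(1+\eta)=1+\gamma(\ep+2\eta)+\dots$ and there are $2M+1$ lines, this
factor is $1$ to first order.

Compared with $Z(4-2\ep,1)$, the index of a long line is lowered by
$\eta_{ij}$, and that of a short line by $\ep+\eta_{ij}$. To first order this
inserts $\log x_{ij}^2$ into the four-dimensional integral. In the frame
$x_0=\infty$, $x_{1,n-1}^2=1$ we have
$$
x_{ij}^2=\frac{x_{ij}^2\,x_{01}^2\,x_{0,n-1}^2}{x_{0i}^2\,x_{0j}^2\,x_{1,n-1}^2},
$$
and by (\ref{avg}) the insertion equals $-\lambda_{ij}$. \qed

\section{Expansion of the conformal diagram}\label{s3}

We quote the two-point function from \cite[Section 6]{DIS2}, with the
Plancherel measure substituted and $h=D/2$:
\begin{multline}\label{dis}
Z(D,\beta)=\frac{\Gamma(h-1)}{2\pi\,\Gamma(2h-2)}\sum_{m\ge1}
\frac{(m+h-2)\,\Gamma(m+2h-3)}{\Gamma(m)}\\
\times\int_0^\infty d\nu\,\bigl((m+h-2)^2+4\nu^2\bigr)
\left|\frac{\Gamma(h-1+2i\nu)}{\Gamma(2i\nu)}\right|^2\tau^n ,
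\end{multline}
$$
\tau=(-1)^{m-1}\frac{\Gamma(\beta)}{\Gamma(h-\beta)}
\left|\frac{\Gamma\bigl(\frac{m+h-1-\beta}2+i\nu\bigr)}
{\Gamma\bigl(\frac{m+h-1+\beta}2+i\nu\bigr)}\right|^2 .
$$
For $D=4$ it is convenient to use
\begin{gather*}
a=\frac m2+i\nu,\qquad b=\frac m2-i\nu,\qquad t=\frac{(-1)^{m-1}}{ab},\qquad
\la g\ra=\sum_{m\ne0}\int_{-\infty}^{\infty}\frac{d\nu}{2\pi}\,g(a,b),\\
P_k(a,b)=(a^2-b^2)(ab)^{1-k},\qquad
f_k=(a^2-b^2)\,ab\,t^k=(-1)^{k(m-1)}P_k(a,b).
\end{gather*}
The integral over $\nu$ is always taken before the sum. In this notation
$Z_M=-\la(a^2-b^2)f_n\ra$. Since $\partial_\beta Z(4,\beta)=n\ell_2$ at
$\beta=1$, formula (\ref{dis}) also gives
\begin{equation}\label{l2int}
\ell_2=-\la(a^2-b^2)f_n\,\theta\ra,\qquad
\theta=-2\gamma-\psi(1+a)-\psi(1+b)+\frac1{2a}+\frac1{2b}\quad(m>0).
\end{equation}
Here $\theta$ is extended to $m<0$ as an even function under
$(a,b)\to(-a,-b)$.

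\begin{proposition}\label{p2}
$Z(4-2\ep,1)={\rm e}^{-M\gamma\ep}(1+2\ep)\,[Z_M+\ep E_M+O(\ep^2)]$, where
$E_M$ is given by (\ref{EM}).
\end{proposition}
{\bf Proof.} For $\beta=1$ and $\mu=m-\ep$, formula (\ref{dis}) becomes
$$
\frac{8\,\Gamma(1-\ep)^{1-n}}{\Gamma(2-2\ep)}\sum_{m\ge1}(-1)^{n(m-1)}
\frac{\mu\,\Gamma(m+1-2\ep)}{\Gamma(m)}\int\frac{d\nu}{2\pi}\,
\frac{\nu^2}{(\mu^2/4+\nu^2)^{n-1}}
\left|\frac{\Gamma(1-\ep+2i\nu)}{\Gamma(1+2i\nu)}\right|^2 .
$$
Without the last factor the integral equals $\C_M/(2\mu^{2M+1})$. So the
first-order term is obtained by inserting
\begin{equation}\label{ins}
2-M\gamma+\frac{2M}m-2H_m-2\bigl(\psi(1+a-b)+\gamma\bigr)
\end{equation}
into $Z_M=8\sum_{m\ge1}(-1)^{n(m-1)}m^2\int\frac{d\nu}{2\pi}\,\nu^2(ab)^{1-n}$.

In the term with $\psi$ we put $a=m-b$ and close the $b$-contour to the left.
The only pole there is $b=0$, where
$$
\psi(1+m-2b)+\gamma=H_m-\sum_{j\ge1}(2b)^j\sum_{l>m}l^{-j-1}.
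$$
We have $4\nu^2=-(m-2b)^2$. The number $d_j$ is $-2^j$ times the coefficient of
$x^{M+1-j}$ in $(1-2x)^2(1-x)^{-M-2}$, and $d_0=2\C_M$. Therefore
$$
4m^{2M+1}\int\frac{d\nu}{2\pi}\,\frac{\nu^2\,(\psi(1+a-b)+\gamma)}{(ab)^{n-1}}
=2\C_MH_m-\sum_{j=1}^{M+1}d_j\sum_{l>m}\frac{m^j}{l^{j+1}} .
$$
The first two terms of (\ref{ins}) give the prefactor, and the others give
(\ref{EM}). \qed

\section{Graph building operator and its eigenfunctions}\label{s4}

\subsection{Reduction to the complex plane}

From now on $D=4$. For $k\ge2$, take the lines $\{i,i+1\}$ and $\{i,i+2\}$
among the vertices $0,\dots,k+1$, omit $\{0,1\}$ and $\{k,k+1\}$, and integrate
over $x_2,\dots,x_{k-1}$. The result $S_k(x_0,x_1;x_k,x_{k+1})$ has conformal
weights $(1,2;2,1)$. Hence it is $1/(x_{0,k+1}^2x_{1k}^4)$ times a function of
the cross-ratios.

Put $s_k(w)=S_k(0,e;\infty,w)$. The configurations $(0,e;\infty,w)$ and
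$(0,e;e-w,\infty)$ have the same cross-ratios, so that
\begin{equation}\label{swap}
S_k(0,e;e-w,\infty)=s_k(w)/w^2 .
\end{equation}
Adding one vertex to the strip therefore gives
$$
s_2(w)=\frac1{(w-e)^2},\qquad
s_{k+1}(w)=\int\frac{d^4w'}{\pi^2}\,\frac{s_k(w')}{w'^2\,(w'+w-e)^2}.
$$
For $k\ge3$ the function $s_k$ has at most logarithmic singularities at $w=0$
and $w=e$. At infinity it decays like $1/w^2$ up to logarithms.

Introduce $z$ by $z\zb=w^2$ and $(1-z)(1-\zb)=(w-e)^2$, and let
$F_k=-i(z-\zb)s_k$. These functions are real and odd under
$z\leftrightarrow\zb$. The Laplacian acts on $(z-\zb)s_k$ as $4\partial\db$, so
\begin{equation}\label{rec}
F_2=\frac1i\Bigl(\frac1{1-z}-\frac1{1-\zb}\Bigr),\qquad
|1-z|^2\,\partial\db F_{k+1}(z)=F_k(1-z).
\end{equation}
We use the scalar product $(F,G)=\int\frac{d^2z}{\pi|z|^2}\,FG$, with the
Lebesgue measure $d^2z$.

Cut the ring at the pairs $(0,1)$ and $(k,k+1)$ and take the frame
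$(0,e;\infty,w)$. One half gives $s_k(w)$. By (\ref{swap}) and the reflection
$x\to e-x$, the other half gives $s_{n-k}(w)/w^2$. Hence
$Z_M=\frac12(F_k,F_{n-k})$. In this frame the cross-ratio
$x_{0,k+1}^2x_{1k}^2/(x_{0k}^2x_{1,k+1}^2)$ equals $|z|^2/|1-z|^2$, and
(\ref{avg}) yields
\begin{equation}\label{sd}
\ell_{k+1}+\ell_{k-1}-2\ell_k=\tfrac12\,(F_k,LF_{n-k}),\qquad
L=\log\frac{|z|^2}{|1-z|^2},\qquad 2\le k\le n-2 .
\end{equation}

\subsection{Eigenfunctions and scalar product}

Let $U_a(z)=z\,{}_2F_1(1+a,1-a;2;z)$ and $V_a(z)={}_2F_1(a,-a;1;1-z)$, and put
\begin{equation}
\Phi(z)=\frac{\pi ab}{\sin\pi a}
\Bigl[(-1)^{m-1}a\,U_a(z)V_b(\zb)+b\,V_a(z)U_b(\zb)\Bigr].
\end{equation}
Since $\sin\pi b=(-1)^{m-1}\sin\pi a$, the exchange $a\leftrightarrow b$ acts
on $\Phi$ as $z\leftrightarrow\zb$. It follows that $\Phi$ is real. It is also
even under $(a,b)\to(-a,-b)$. Primes below refer to a second set of parameters
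$(m',\nu')$.

\begin{proposition}\label{p3}
The function $\Phi$ is single-valued and satisfies
\begin{equation}\label{eig}
|1-z|^2\,\partial\db\,\Phi(z)=t^{-1}\Phi(1-z).
\end{equation}
For $m,m'>0$ and $k\ge2$,
\begin{equation}\label{norm}
(\Phi,\Phi')=\frac{\pi ab}2\,\delta_{mm'}\,\delta(\nu-\nu'),\qquad
(\Phi,F_k)=i(a^2-b^2)\,t^{k-1}.
\end{equation}
\end{proposition}
{\bf Proof.} The derivative formulas for ${}_2F_1$ and Euler's transformation
give
$$
(1-z)\,\partial U_a(z)=V_a(1-z),\qquad (1-z)\,\partial V_a(z)=a^2U_a(1-z).
$$
These relations imply (\ref{eig}), and also
\begin{equation}\label{ode}
z\partial\,(z-1)\partial\,\Phi=a^2\Phi,\qquad
\zb\db\,(\zb-1)\db\,\Phi=b^2\Phi .
\end{equation}
Put $\kappa_a=\sin\pi a/(\pi a)$. The function $V_a+\kappa_aa^2U_a\log z$ is
holomorphic at $z=0$, with value $\kappa_a$. The function
$U_a+\kappa_aV_a\log(1-z)$ is holomorphic at $z=1$. In $\Phi$ the logarithms
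therefore combine into $\log|z|^2$ and $\log|1-z|^2$, so $\Phi$ is
single-valued, and
\begin{equation}\label{loc}
\Phi\simeq a^2z+b^2\zb\quad(z\to0),\qquad
\Phi\simeq-t^{-1}\log|1-z|^2\quad(z\to1).
\end{equation}
At infinity (\ref{ode}) has the exponents $\pm a$ and $\pm b$.
Single-valuedness and reality leave
$\Phi=\varrho\,z^a\zb^{-b}+\bar\varrho\,z^{-a}\zb^{b}+O(1/|z|)$.

Consider the double Wronskian
$$
\Omega=|1-z|^2\bigl(\Phi'\partial\db\Phi+\Phi\,\partial\db\Phi'
-\partial\Phi\,\db\Phi'-\db\Phi\,\partial\Phi'\bigr).
$$
It is a sum of products of a holomorphic and an antiholomorphic Wronskian. By
(\ref{ode}),
\begin{equation}\label{wr}
\partial\db\,\Omega=(a^2-a'^2)(b^2-b'^2)\,\Phi\Phi'/|z|^2 .
\end{equation}
For $\Phi'=\Phi$ each Wronskian is constant. Comparing $\Omega(0)=-2a^2b^2$
with $\Omega(\infty)=-8ab|\varrho|^2$ gives $|\varrho|^2=ab/4$. By (\ref{wr})
the scalar product comes entirely from large $|z|$. There
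$z^a\zb^{-b}=|z|^{2i\nu}{\rm e}^{im\arg z}$ is a plane wave on the
half-cylinder, and we obtain
$2\pi|\varrho|^2\delta_{mm'}\delta(\nu-\nu')$.

Finally, (\ref{eig}) gives
$(\Phi,F_k)=t\int\frac{d^2z}\pi\,\partial\db\Phi(z)\,F_k(1-z)$. For $k=2$ we
have $F_2(1-z)=-i(1/z-1/\zb)$, and Cauchy's formula gives
$it(\partial\Phi-\db\Phi)|_{z=0}=it(a^2-b^2)$. For $k\ge3$ we integrate by
parts and use (\ref{rec}), which gives $t\,(\Phi,F_{k-1})$. The logarithm of
$\Phi$ at $z=1$ produces no contact term, because $F_k(0)=0$. \qed

The odd parts of $\Phi$, divided by $z-\zb$, are the four-dimensional conformal
partial waves \cite{DO,GKK}. Their completeness \cite{DMPPT,DIS2} and
(\ref{norm}) give, for odd $F$ and $G$,
\begin{equation}\label{pars}
(F,G)=\Bigl\la\frac2{ab}\,(F,\Phi)(\Phi,G)\Bigr\ra .
\end{equation}

\noindent{\bf Remark 1.} For $F=G=F_k$ with $k\ge3$, both sides of (\ref{pars})
equal $2Z_{2k-3}$. This confirms the normalization and shows that $F_k$ has no
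component outside the span of the $\Phi$. The function $F_2$ has a simple pole
at $z=1$ and a logarithmically divergent norm. For $F=F_2$ we use (\ref{pars})
as an identity of distributions. It is applied only to functions $G$ which
vanish at $z=1$ like $|1-z|$ up to logarithms.

\subsection{Matrix element of the logarithm}

\begin{proposition}\label{p4}
Put $K=1/[(a^2-a'^2)(b^2-b'^2)]$. Then
\begin{equation}\label{mat}
(\Phi,L\Phi')=1-\Bigl(\frac1t-\frac1{t'}\Bigr)^2K .
\end{equation}
For $n\ge6$ and $1\le k\le n-4$,
\begin{equation}\label{diff}
\ell_{k+2}-\ell_k=-4\,\Bigl\la\!\Bigl\la f_{n-k}\,f'_{k+2}\,
\frac b{b'-b}\Bigr\ra\!\Bigr\ra ,
\end{equation}
where the double bracket runs over both sets of parameters and the principal
value is taken at $b'=b$.
\end{proposition}
{\bf Proof.} Since $L=O(1/|z|)$, the integral $(\Phi,L\Phi')$ converges
absolutely. Multiply (\ref{wr}) by $L$ and integrate by parts. There is no term
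from infinity, and $\partial\db L=\pi\delta^2(z)-\pi\delta^2(1-z)$. Hence
$(\Phi,L\Phi')=K\,[\Omega(0)-\Omega(1)]$. By (\ref{loc}),
$$
\Omega(0)=-a^2b'^2-a'^2b^2,\qquad \Omega(1)=-\frac2{tt'} .
$$
Together with $t^{-2}=a^2b^2$ this gives (\ref{mat}).

Now apply (\ref{pars}) twice in (\ref{sd}). The constant in (\ref{mat}) drops
out, because $f_k$ is odd in $\nu$. We obtain
\begin{equation}\label{sd2}
\ell_{k+1}+\ell_{k-1}-2\ell_k
=2\,\bigl\la\!\bigl\la f_{n-k-1}\,f'_{k-1}\,(t-t')^2K\bigr\ra\!\bigr\ra .
\end{equation}
The integrand is regular at $(a',b')=\pm(a,b)$. We may replace $K$ by its part
odd in $\nu'$, which decays like $|a'|^{-6}$. Power counting then shows that
the sum-integral converges absolutely.

Remove small symmetric neighbourhoods of $(a',b')=\pm(a,b)$ and put
$\Lambda_k=\la\!\la f_{n-k}f'_kK\ra\!\ra$. As the neighbourhoods shrink,
(\ref{sd2}) says that $\ell_k-2\Lambda_k$ has vanishing second differences for
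$2\le k\le n-2$. This sequence is also invariant under $k\to n-k$, so it does
not depend on $k$. Thus
$$
\ell_{k+2}-\ell_k=-2\,\bigl\la\!\bigl\la
f_{n-k}f'_{k+2}\,(a'^2b'^2-a^2b^2)K\bigr\ra\!\bigr\ra ,
$$
where
$$
(a'^2b'^2-a^2b^2)K=1+\frac{a^2}{a'^2-a^2}+\frac{b^2}{b'^2-b^2}.
$$
The constant drops out again. The two fractions contribute equally, by the
exchange $a\leftrightarrow b$, $a'\leftrightarrow b'$. In
$2b^2/(b'^2-b^2)=b/(b'-b)-b/(b'+b)$ the two terms also contribute equally, by
$(a',b')\to(-a',-b')$. This proves (\ref{diff}). \qed

\section{Evaluation of the sum-integrals}\label{s5}

\subsection{Generating functions}

For $\sigma=\pm1$ let
$$
\xi_\sigma(u)=\sum_{m\ge1}\frac{\sigma^m}{m-u},\qquad
\varphi_\sigma(u)=\xi_\sigma(u)+\xi_\sigma(-u),\qquad
\chi_\sigma(u)=\xi_\sigma(u)-\xi_\sigma(-u).
$$
Divergent sums are cut at a large $N$, so that $\z_0(1)$ stands for $H_N$. The
cutoff cancels in all results. For $\sigma=(-1)^k$,
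\begin{equation}\label{phi}
\sigma\varphi_\sigma(u)=2\sum_{p\ge1}\z_k(2p-1)\,u^{2p-2}.
\end{equation}
Moreover, $1/u-\chi_\sigma(u)$ equals $\pi\cot\pi u$ for $\sigma=1$ and
$\pi/\sin\pi u$ for $\sigma=-1$. The addition formula for the sine then gives,
for $u=u_1+u_2$,
\begin{multline}\label{trig}
\chi_\sigma(u)\chi_{\sigma'}(u_1)+\chi_{\sigma\sigma'}(u)\chi_{\sigma'}(u_2)
-\chi_{\sigma\sigma'}(u_1)\chi_\sigma(u_2)\\
=\frac{\chi_{\sigma'}(u_1)+\chi_{\sigma'}(u_2)}u
+\frac{\chi_\sigma(u)-\chi_\sigma(u_2)}{u_1}
+\frac{\chi_{\sigma\sigma'}(u)-\chi_{\sigma\sigma'}(u_1)}{u_2}+{\rm const}.
\end{multline}

Let $x,y,x',y'$ be small parameters. Closing the contour, we find
\begin{equation}\label{one}
\Bigl\la\frac{\sigma^m}{(a-x)(b-y)}\Bigr\ra=\varphi_\sigma(x+y),\qquad
\Bigl\la\frac{\sigma^m\sgn m}{(a-x)(b-y)}\Bigr\ra=\chi_\sigma(x+y).
\end{equation}
In the same way, for $m>0$,
\begin{equation}\label{tphi}
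\tilde\varphi_{\sigma'}(x',b):=
\Bigl\la\frac{\sigma'^{m'}}{(a'-x')(b'-b)}\Bigr\ra'
=\sideset{}{^*}\sum_{l\ge m}\frac{\sigma'^l}{l-x'-b}
+\sum_{l\ge1}\frac{\sigma'^l}{l+x'+b}.
\end{equation}
The primed bracket runs over $(m',\nu')$, and the star means that the term
$l=m$ has weight $1/2$. For $m<0$ one reverses the signs of $m$, $x'$ and $b$.

\begin{proposition}\label{p5}
Put $u=x+y$, $u_1=y+x'$, $u_2=x-x'$. Then
$$
Y(x,y,x'):=\Bigl\la\frac{\sigma^m\,\tilde\varphi_{\sigma'}(x',b)}{(a-x)(b-y)}
\Bigr\ra=Y_0+Y_1+{\rm const},
$$
where
\begin{align*}
2Y_0&=\varphi_\sigma(u)\varphi_{\sigma'}(u_1)
+\varphi_{\sigma\sigma'}(u)\varphi_{\sigma'}(u_2)
-\varphi_{\sigma\sigma'}(u_1)\varphi_\sigma(u_2),\\
2Y_1&=\frac{\chi_{\sigma'}(u_1)+\chi_{\sigma'}(u_2)}u
-\frac{\chi_\sigma(u)-\chi_\sigma(u_2)}{u_1}.
\end{align*}
\end{proposition}
{\bf Proof.} Let $m>0$. For the first sum in (\ref{tphi}) we close the contour
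on $b=y$, and for the second on $a=x$. The positive $m$ contribute
$$
Y_+=\sideset{}{^*}\sum_{l\ge m\ge1}\frac{\sigma^m\sigma'^l}{(m-u)(l-u_1)}
+\sum_{l>m\ge1}\frac{(\sigma\sigma')^m\sigma'^l}{(m-u)(l-u_2)} .
$$
Extend both sums to all $l,m\ge1$ and subtract the terms with $l=m$ and $l<m$.
For $m=l_1+l_2$ we have
$$
\frac1{(l_1-u_1)(l_2-u_2)}
=\frac1{m-u}\Bigl(\frac1{l_1-u_1}+\frac1{l_2-u_2}\Bigr).
$$
So the two sums over $l<m$ add up to $\xi_{\sigma\sigma'}(u_1)\xi_\sigma(u_2)$.
Changing the shape of the cutoff region affects only a constant as
$N\to\infty$. Hence
\begin{multline*}
Y_+=\xi_\sigma(u)\xi_{\sigma'}(u_1)+\xi_{\sigma\sigma'}(u)\xi_{\sigma'}(u_2)
-\xi_{\sigma\sigma'}(u_1)\xi_\sigma(u_2)\\
-\frac{\xi_{\sigma\sigma'}(u)-\xi_{\sigma\sigma'}(u_1)}{2u_2}
-\frac{\xi_\sigma(u)-\xi_\sigma(u_2)}{u_1}+{\rm const}.
\end{multline*}
The negative $m$ give the same expression with the signs of all arguments
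reversed. In the total, the products give $Y_0$ plus one half of the left-hand
side of (\ref{trig}). Substituting the right-hand side of (\ref{trig}) leaves
$Y_1$. \qed

\subsection{Answer for the logarithmic insertions}

It is convenient to set $\ell_0=\ell_n=-\ell_2$ and
$$
r_{pq}(k)=\cc_p(q)\binom{2q-2}{k-2}-\cc_p(q-2)\binom{2q-2}{k}.
$$

\begin{proposition}\label{p6}
For $0\le k\le n-2$,
\begin{align}
\ell_{k+2}-\ell_k
&=8\sum_{p,q}\sgn(p-k)\,\cc_p(p-k)\,\cc_q(p-k)\,\z_k(2p-1)\,\z_{n-k}(2q-1)
\nonumber\\
&+8\sum_{p,q}\z_n(2p-1)\bigl[r_{pq}(k)\,\z_k(2q-1)
-r_{pq}(n-2-k)\,\z_{n-k}(2q-1)\bigr].\label{ell}
\end{align}
Together with $\ell_1=0$ and $\ell_0=-\ell_2$, this determines every $\ell_k$.
\end{proposition}
{\bf Proof.} For $n=5$ the ring is the complete graph, so all $\ell_k$ vanish,
and the sums are empty. Let $n\ge6$. Both sides change sign under
$k\to n-2-k$, so it is enough to treat $0\le k\le n-4$. Below, $\Res$ takes the
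residue at the origin in the small parameters, with $|y'|<|y|$.

\medskip
\emph{The inner bracket.} Let $1\le k\le n-4$, $\sigma=(-1)^{n-k}$ and
$\sigma'=(-1)^k$. Partial fractions in $b'$, together with (\ref{one}) and
(\ref{tphi}), give
\begin{multline}\label{inner}
\Bigl\la\frac{\sigma'^{m'}P_{k+2}(a',b')}{b'-b}\Bigr\ra'
=\Res_{x'}P_{k+2}(x',b)\,\tilde\varphi_{\sigma'}(x',b)\\
-\Res_{x',y'}\frac{P_{k+2}(x',y')\,\varphi_{\sigma'}(x'+y')}{b-y'}
+\delta_{k1}\frac{\sgn m}{2b^2}.
\end{multline}
The last term comes from the monomial $b'^{-2}$ in $P_3$, which has no pole in
$a'$. For $m>0$ it contributes only when $0<m'\le m$, and it gives
$-b^{-2}\sum^*_{1\le m'\le m}(-1)^{m'}=1/(2b^2)$.

\medskip
\emph{The outer bracket.} We multiply (\ref{inner}) by
$\sigma^mb\,P_{n-k}(a,b)$. Only negative powers of $a$ and $b$ occur, so
(\ref{one}) and Proposition \ref{p5} apply. The function $Y$ appears with the
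factor
$$
W=y\,P_{n-k}(x,y)P_{k+2}(x',y)
=\frac{(x^2-y^2)(x'^2-y^2)}{x^{n-k-1}\,x'^{k+1}\,y^{n-1}} .
$$
The numerator of $W$ cancels the denominators $u$ and $u_1$ in $Y_1$. The
constant in $Y$ has zero residue by homogeneity. We examine the four terms of
$Y_1$.
\begin{itemize}
\item In the two terms with $\chi(u_2)$ the numerator has degree $3$ in $y$,
while the residue requires degree $n-2\ge4$.
\item In the term with $\chi(u_1)$ it has degree $1$ in $x$, while the residue
requires degree $n-k-2\ge2$.
\item In the term with $\chi(u)$ it has degree $1$ in $x'$, so this term
survives only for $k=1$. It then equals
$-\frac12\Res P_{n-1}(x,y)\chi_\sigma(x+y)/y$. By (\ref{one}), this cancels the
contribution of the last term in (\ref{inner}).
\end{itemize}
Therefore (\ref{diff}) becomes
\begin{equation}\label{res}
\ell_{k+2}-\ell_k=4\sigma\sigma'\Res\Bigl[\frac y{y-y'}\,
P_{n-k}(x,y)P_{k+2}(x',y')\,\varphi_\sigma(x+y)\varphi_{\sigma'}(x'+y')
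-WY_0\Bigr].
\end{equation}

\emph{The coefficients.} We use (\ref{phi}) and
\begin{equation}\label{cat}
(x^2-y^2)(x+y)^{2p-2}=\sum_i\cc_p(i-p)\,x^iy^{2p-i}.
\end{equation}
Homogeneity forces $p+q=n-2$ in each product of two series $\varphi$. Put
$$
T_p=\cc_p(p-k)\,\cc_q(p-k)\,\z_k(2p-1)\,\z_{n-k}(2q-1).
$$
In the first term of (\ref{res}), let $p$ label the terms of
$\varphi_{\sigma'}$. The residues in $x'$ and $x$ give $\cc_p(k-p)$ and
$\cc_q(p-k)$. The residue in $y'$ selects the term $(y'/y)^{2(k-p)}$ of the
geometric series, which requires $p\le k$. So this term equals
$-16\sum_{p<k}T_p$.

The first product in $Y_0$ gives $8\sum_pT_p$, with no restriction on $p$.
These two contributions make up the first line of (\ref{ell}).

In the second product, the coefficient of $x'^ky^{n-2}$ in
$$
(x^2-y^2)(x+y)^{2p-2}\,(x'^2-y^2)(x-x')^{2q-2}
$$
is $-\sigma'r_{pq}(k)\,x^{n-k-2}$. This gives the term with $r_{pq}(k)$. The
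third product is treated in the same way, with $x$ and $x'$ exchanged, and
gives the term with $r_{pq}(n-2-k)$.

So far the values $p=1$ and $q=1$ are included. For $k=2$ the term $p=1$ of the
first line is $-8\C_M\z_0(1)\z_n(2M-1)$, and the term $q=1$ with $r_{pq}(k)$
cancels it. The case $k=n-4$ is the mirror image. The only other such terms are
those with $p=1$ in the second line for $n=6$, and they cancel each other. This
proves (\ref{ell}) for $k\ge1$.

\medskip
\emph{The case $k=0$.} Comparing (\ref{l2int}) with (\ref{tphi}), we see that
$\theta=\tilde\varphi_+(0,b)+\sgn m/(2b)-2H_N$. With $\sigma=(-1)^n$ and
$\sigma'=1$ we get
$$
\ell_2=-\sigma\Res\frac{(x^2-y^2)^2}{(xy)^{n-1}}
\Bigl[Y(x,y,0)+\frac{\chi_\sigma(x+y)}{2y}-2H_N\varphi_\sigma(x+y)\Bigr].
$$
The second term cancels the part of $Y_1$ with $\chi_\sigma(u)$. The other
parts of $Y_1$ give numerators of degree $3$ in $x$ or in $y$ and drop out. The
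third term removes the constant terms of $\varphi_+(x)$ and $\varphi_+(y)$ in
$Y_0$. By (\ref{cat}),
\begin{multline}\label{l2}
\ell_2=4\sum_{p,q}\bigl[\cc_p(q)-\cc_p(q-2)\bigr]\z_n(2p-1)\zeta(2q-1)\\
+2\bigl(1+(-1)^n\bigr)\bigl[\zeta(n-5)\zeta(n-1)-\zeta(n-3)^2\bigr].
\end{multline}
For $n=6$ the term with $\zeta(1)$ is absent, being cancelled by the term
$p=1$.

Now $\cc_p(p)=1$ and $r_{pq}(0)=-\cc_p(q-2)$. Also, $r_{pq}(n-2)$ equals $1$
for $q=p$, equals $-1$ for $q=p+2$, and vanishes otherwise. So the right-hand
side of (\ref{ell}) at $k=0$ is twice (\ref{l2}), as required. \qed

\section{Answer for the $M$-loop zig-zag diagram}\label{s6}

\begin{proposition}\label{p7}
For every $M\ge2$, up to terms of second order in $(\ep,\eta)$,
\begin{equation}\label{full}
I_M(\eta)={\rm e}^{-M\gamma\ep}(1+2\ep)\Bigl[Z_M+\ep\,(E_M-B_M)
-\sum_{\rm lines}\eta_{ij}\,(\ell_i+\ell_j+\ell_2-\ell_{j-i})\Bigr],
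\end{equation}
where $E_M$, $B_M$ and $\ell_k$ are given by (\ref{EM}), (\ref{BM}) and
(\ref{ell}).
\end{proposition}
{\bf Proof.} By Propositions \ref{p1} and \ref{p2}, it remains to show that
$\sum_i\lambda_{i,i+1}=B_M$. Summation by parts gives
$$
\sum_{i=1}^{n-2}\lambda_{i,i+1}=(n-2)\ell_2+2\sum_{k=2}^{n-2}\ell_k
=\frac12\sum_{k=0}^{n-2}(n-2-2k)(\ell_{k+2}-\ell_k).
$$

In the first line of (\ref{ell}) put $j=p-k$, so that $n-2-2k=q-p+2j$. The
terms proportional to $q-p$ cancel between $j$ and $-j$. The rest is the first
line of (\ref{BM}).

The two terms in the second line of (\ref{ell}) contribute equally. All nonzero
values of $r_{pq}(k)$ lie in the range $0\le k\le n-2$. For $q\ge2$, the sum of
$(n-2-2k)\,r_{pq}(k)$ over even $k$ and the sum over odd $k$ are both equal to
$$
2^{2q-3}\bigl[(p-q-2)\cc_p(q)-(p-q+2)\cc_p(q-2)\bigr].
$$
Since $\z_0(2q-1)+\z_1(2q-1)=(2-2^{2-2q})\zeta(2q-1)$, we obtain the second
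line of (\ref{BM}). \qed

For odd $M$ the double sums in $E_M$ can be eliminated. We show in Appendix
\ref{sA} that in this case
\begin{equation}\label{odd}
E_M=(4M-2)\C_M\,\zeta(2M)+\sum_{p,q}
\Bigl[4\C_M-\frac{2(-1)^q(2p)!\,(2q)!}{p!\,q!\,(M+1)!}\Bigr]
\zeta(2p-1)\zeta(2q-1).
\end{equation}
Writing $\zeta_s=\zeta(s)$, we find for example
\begin{align*}
E_3-B_3&=50\zeta_6-4\zeta_3^2,\\
E_5-B_5&=756\zeta_{10}-\tfrac{2667}2\,\zeta_3\zeta_7+798\,\zeta_5^2,\\
E_7-B_7&=11154\,\zeta_{14}-\tfrac{375837}{16}\,\zeta_3\zeta_{11}
+3837\,\zeta_5\zeta_9+\tfrac{92269}{16}\,\zeta_7^2 .
\end{align*}

\noindent{\bf Remark 2.} The cases $M=2$ and $M=4$ provide checks, which are
not used in the proof. For $M=2$ we have $B_2=0$, and the standard alternating
sums of weight four give the known value $E_2=9\zeta_4$.

For $M=4$ and $k=0,1,2$, the right-hand side of (\ref{ell}) equals
$18\zeta_3\zeta_5$, $27\zeta_3\zeta_5$ and $18\zeta_3\zeta_5$. So
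$\ell_2=9\zeta_3\zeta_5$ and $\ell_3=\ell_4=27\zeta_3\zeta_5$. The last
equality is required by the symmetry of the ring. It tests (\ref{l2int})
against (\ref{diff}), which were derived independently.

Next, $B_4=189\zeta_3\zeta_5$. The first dozen terms of the alternating series
(\ref{EM}) give $E_4\approx299.731$, so $E_4-B_4\approx64.153$. The $O(\ep)$
coefficient of the master integral $M_{4,4}/(1-2\ep)^3$ in
\cite[eq.~(15)]{LSS}, whose leading term is $Z_4=441\zeta_7/8$, is
$$
-216\,\zeta_3\zeta_5+\frac{5733}{16}\,\zeta_8
-\frac{81}2\sum_{m>l\ge1}\frac1{m^2l^6}\approx64.153 .
$$

\noindent{\bf Remark 3.} Joining the first and last vertices of the diagram
gives the zig-zag vacuum graph with $M+1$ loops. By the glue-and-cut symmetry
\cite{BC}, the unit-index propagator integral obtained by cutting the line
$\{i,j\}$ of this graph equals $I_M(\eta)$ with $\eta_{ij}=-(M+1)\ep$ and all
other shifts zero. Its $O(\ep)$ coefficient is therefore
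$E_M-B_M+(M+1)\lambda_{ij}$. Thus (\ref{full}) covers every cut of every
zig-zag graph.

\medskip
\noindent{\bf Remark 4.} By (\ref{odd}), for odd $M$ the only even zeta value
enters through the combination $\zeta(2M-1)+\frac{2M-1}2\,\ep\,\zeta(2M)$. This
is the first-order ``hatted'' zeta value of \cite{BC2,VKKL}. So the no-$\pi$
structure holds at this order for all odd $M$.

\section{Conclusion}

We have extended the zig-zag formula by one order in $\ep$, at all loop orders,
and have found the first-order dependence of the diagram on all its indices.
The integral is not conformal at this order. It can still be evaluated with
conformal eigenfunctions because the matrix element (\ref{mat}) is rational.
All logarithmic insertions turn out to be bilinear in odd zeta values. The
remaining double sums come only from the dependence of the conformal diagram
on $D$.

Two questions are left open. For even $M$ we have written $E_M$ through
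alternating double sums and have not reduced it to a basis of multiple zeta
values. At order $\ep^2$ one needs insertions of two logarithms, as well as the
analogue of (\ref{mat}) to first order in $D-4$.

\appendix
\section{Reduction of $E_M$ for odd $M$}\label{sA}

Here we prove (\ref{odd}). Let $M\ge3$ be odd. All signs $\sigma$ equal $1$,
and we omit them. Let $R[g]$ be the coefficient of $(xy)^{M+1}$ in
$(x^2-y^2)^2g$. Evaluating the last term of (\ref{ins}) with the generating
function $1/[(a-x)(b-y)]$, we get
\begin{equation}\label{A1}
E_M=8M\C_M\zeta(2M)-8\C_M\sum_{m\ge1}\frac{H_m}{m^{2M-1}}+4R[S],\qquad
S=\sum_{m\ge1}\frac{\psi(1+m-2y)+\gamma}{m-x-y}.
\end{equation}

Put $u=x+y$ and $v=x-y$, and write $g\simeq g'$ if $R[g]=R[g']$. Since $M+1$ is
even, $R$ is invariant under $u\leftrightarrow v$, under $u\to-u$ and under
$v\to-v$. It also vanishes on $g$ whenever $u^2v^2g$ has degree at most $3$ in
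$x$, and on constants.

We substitute
$\psi(1+m-2y)+\gamma=H_N-\xi(u-v)+\sum_{l\le m}1/(l-u+v)$ and use the partial
fraction identity from the proof of Proposition \ref{p5}. Up to a constant,
$$
S=\xi(u-v)\xi(v)-\xi(u)\bigl(\xi(u-v)-H_N\bigr)
-\sum_{m>l\ge1}\frac1{(m-u)(l-v)}+\frac{\xi(u)-\xi(u-v)}v .
$$
The last term is annihilated by $R$. By the symmetry $u\leftrightarrow v$, the
first two terms are equivalent to $H_N\xi(u)-\xi(u)\chi(u-v)$. The double sum
is equivalent to
$$
\frac12\,\xi(u)\xi(v)-\frac12\,\frac{\xi(u)-\xi(v)}{u-v}.
$$
With $\varphi^\circ=\varphi-2H_N$, keeping the even part, we obtain
$$
S\simeq-\frac18\,\varphi^\circ(u)\varphi^\circ(v)-\frac12\,\chi(u)\chi(u-v)
+\frac14\,\frac{\chi(u)-\chi(v)}{u-v}.
$$
Identity (\ref{trig}) with $u_1=u-v$ and $u_2=v$ gives
$2\chi(u)\chi(u-v)\simeq(\chi(u)-\chi(v))/(u-v)$. So the last two terms cancel.

The beta integral over the unit circle gives
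$$
R[u^{2p-2}v^{2q-2}]=(-1)^q\frac{(2p)!\,(2q)!}{p!\,q!\,(p+q)!},\qquad p+q=M+1 ,
$$
which is a super Catalan number \cite{Gessel} up to sign. Therefore
$$
4R[S]=-2\sum_{p,q}(-1)^q\frac{(2p)!\,(2q)!}{p!\,q!\,(M+1)!}\,
\zeta(2p-1)\zeta(2q-1).
$$
Finally, Euler's formula reads
$$
\sum_{m\ge1}\frac{H_m}{m^{2M-1}}=\frac{2M+1}4\,\zeta(2M)
-\frac12\sum_{p,q}\zeta(2p-1)\zeta(2q-1).
$$
Substituting the last two formulas into (\ref{A1}) gives (\ref{odd}).

\end{document}
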